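# Finding, hitting and packing cycles in unit disk graphs with one sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Lokshtanov, Panolan, Saurabh and Zehavi showed that five path and cycle problems can be solved in time $2^{O(\sqrt k\log k)}n^{O(1)}$ on unit disk and unit square graphs. We give a short proof of the whole theorem. A single dynamic program, which reads the vertices one at a time and knows nothing about geometry or cliques, serves all five problems. The path and cycle problems need no outside result. The hitting and packing problems need only Euler's formula and the Lipton–Tarjan separator theorem.

## 1. Introduction

Let $\|\cdot\|$ be the Euclidean norm or the maximum norm on the plane. The *unit graph* of a finite point set has the points as vertices, with $u,v$ adjacent when $\|u-v\|\le1$. Up to scaling, these are the unit disk graphs and the unit square graphs. As in [6], the point set is part of the input.

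**Theorem** (Fomin, Lokshtanov, Panolan, Saurabh, Zehavi [6]). *Given an $n$-vertex unit graph $G$ and a positive integer $k$, one can decide deterministically in time $2^{O(\sqrt k\log k)}n^{O(1)}$ whether $G$ has*

1. *a path on exactly (equivalently, at least) $k$ vertices;*
2. *a cycle on exactly $k$ vertices;*
3. *a cycle on at least $k$ vertices;*
4. *a feedback vertex set, that is, a set meeting every cycle, of size at most $k$;*
5. *$k$ vertex-disjoint cycles.*

### Previous proofs

The original proof partitions $G$ into cliques and builds decompositions whose bags are unions of $O(\sqrt k)$ cliques. Later papers improved the bound to $2^{O(\sqrt k)}n^{O(1)}$ for items 1 and 3 [7], item 4 [1] and item 5 [2]. The proof in [7] was also presented as a substantial simplification of [6]. For item 2, I know of no proof other than the original.

| Proof | Items | Main machinery |
|---|---|---|
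| Fomin et al. [6] | 1–5 | Clique tree and path decompositions with three separate dynamic programs; shifting with guessed separator vertices; repeated contraction; a grid-minor theorem for unit disk graphs; treewidth approximation |
| Fomin et al. [7] | 1, 3 | The exchange lemma of [6]; two-phase marking and rerouting; reduction to a weighted problem; the same grid-minor theorem; treewidth algorithms |
| An and Oh [1] | 4 | Delaunay spanners; weighted planar separators; the weighted-treewidth framework of de Berg et al. [4] |
| An and Oh [2] | 5 | Clique weights; a planar sparsifier; surface cut decompositions |

Recent algorithms that work without the point set, or on larger graph classes, have weaker running times [13, 14].

### What is new

The contribution is a simpler proof of the theorem as stated. It does not recover the sharper bounds of [1, 2, 7]. There are three simplifications.

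* **Cliques disappear from the dynamic program.** Earlier exchange arguments limit how often a solution passes between cliques. The inside of a clique is then handled by special transitions or by marking. We show that for *every* vertex ordering, some solution is sparse at *every* cut, including cuts that split cliques (Lemmas 2 and 3). For a path or cycle, it suffices to minimize the total edge length measured in the ordering. One plain sweep then solves all five problems.
* **Item 3 needs no geometric argument of its own.** It reduces to item 2 in the same graph.
* **Grid minors and treewidth algorithms are not needed.** For items 1–3 the ordering is found by sorting. For items 4 and 5 it is found in polynomial time from ordinary planar separators.

Several ingredients are known. Grid cells and edge exchanges between cliques come from Ito and Kadoshita [10] and from [6]. The three-triangle exchange and the restriction to a small window are from [6], which also uses shifting [3, 9]. Other ingredients are credited where they appear. Everything is proved here except Euler's formula and the following result.

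**Planar separator theorem** [12]. *The vertices of an $N$-vertex planar graph can be partitioned in polynomial time into sets $A,B,S$ such that $|A|,|B|\le 2N/3$, $|S|\le\sqrt{8N}$, and no edge joins $A$ to $B$.*

### Notation

A *cell* is a square $[\frac a2,\frac{a+1}2)\times[\frac b2,\frac{b+1}2)$ with $a,b\in\mathbb Z$. In a unit graph:

* the vertices in a cell form a clique;
* their neighbours lie in the 25 cells of the $5\times5$ block centred at that cell.

Given an ordering $v_1,\dots,v_n$ of the vertices, put $V_i=\{v_1,\dots,v_i\}$. For a subgraph $F$ of $G$, the *frontier* $\partial_iF$ is the set of vertices of $F$ in $V_i$ that have an $F$-neighbour outside $V_i$. The *width* of $F$ is $\max_i|\partial_iF|$. The *signature* of $F$ is the triple consisting of its numbers of vertices, edges and components.

A *branch vertex* is a vertex of degree at least 3. "Disjoint" means vertex-disjoint.

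## 2. The sweep

For an ordered graph $G$ and an integer $w\ge1$, define two families:

* $\mathcal D_w$ consists of the subgraphs of maximum degree at most 2 and width at most $w$.
* $\mathcal I_w$ consists of the induced subgraphs that have at most $w$ vertices in each $\partial_iG$.

**Lemma 1.** *Let $G$ be any ordered graph of width at most $b$. The signatures occurring in $\mathcal D_w$, and those occurring in $\mathcal I_w$, can be listed in time $(b+w+1)^{O(w)}n^{O(1)}$.*

*Proof.* Build a subgraph $F$ nondeterministically, keeping a set $A$ of *active* vertices. Both start empty. Step $i$ is as follows.

1. Either skip $v_i$, or add it to $F$ and to $A$. If it is added, join it to active $G$-neighbours. For $\mathcal I_w$, join it to all of them. For $\mathcal D_w$, join it to any subset that keeps all degrees at most 2.
2. Deactivate all vertices outside $\partial_iG$. For $\mathcal D_w$, any other vertices may be deactivated as well.
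3. Abort if $|A|>w$.

For any subgraph $H$, we have $\partial_iH\subseteq\partial_{i-1}H\cup\{v_i\}$, and all earlier $H$-neighbours of $v_i$ lie in $\partial_{i-1}H$. In the case of $\mathcal I_w$, it follows that $A=V(F)\cap\partial_iG$ after step $i$, and that the completed runs build exactly the members of $\mathcal I_w$. In the case of $\mathcal D_w$, a completed run building $F$ has $A\supseteq\partial_iF$ after step $i$, so $F\in\mathcal D_w$. Conversely, each $F\in\mathcal D_w$ is built by the run that keeps $A=\partial_iF$.

A run needs to remember only the following *state*:

* the index $i$ and the set $A\subseteq\partial_iG$;
* the partition of $A$ by the components of the current subgraph;
* the current signature;
* for $\mathcal D_w$, the degrees of the active vertices.

Indeed, adding $v_i$ with $d$ edges into $j$ classes of the partition merges those classes with $v_i$ and adds $(1,d,1-j)$ to the signature. There are at most $(b+1)^w w^w3^w n^{O(1)}$ states, each with $2^{O(w)}$ successors. Compute all reachable states and output the signatures of those with $i=n$. ∎

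We always use Lemma 1 with $b=k^{O(1)}$ and $w=O(\sqrt k)$, so it takes time $2^{O(\sqrt k\log k)}n^{O(1)}$. Signatures identify all the objects we seek:

| A member of | is | exactly when its signature is |
|---|---|---|
| $\mathcal D_w$ | a path on $k$ vertices | $(k,k-1,1)$ |
| $\mathcal D_w$ | a cycle on $k$ vertices | $(k,k,1)$ |
| $\mathcal D_w$ | a union of $k$ disjoint cycles | $(m,m,k)$ for some $m$ |
| $\mathcal I_w$ | a forest omitting at most $k$ vertices | $(m,m-c,c)$ for some $c$ and $m\ge n-k$ |

Thus the sweep never reports a false solution. It remains to find orderings for which a solution, if one exists, can be found in the relevant family.

## 3. Solutions adapt to every ordering

In this section $G$ is a unit graph with an arbitrary ordering.

**Lemma 2.** *For every path (cycle) in $G$, there is a path (cycle) $F$ on the same vertex set such that every $\partial_iF$ has at most 50 vertices in each cell.*

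*Proof.* Identify each vertex with its position in the ordering. Among the paths (cycles) on the given vertex set, choose $F$ minimizing $\sum_{uv\in E(F)}|u-v|$.

Fix $i$ and two cells $Q,Q'$, possibly equal. Suppose that three edges of $F$ join $Q\cap V_i$ to $Q'\setminus V_i$. When we traverse $F$, two of them cross this cut in the same direction. Reversing the traversal if necessary, we have
$$F=\dots,a,b,\dots,c,d,\dots\qquad\text{with } a,c\in Q,\quad b,d\in Q',\quad a,c\le i<b,d .$$
These four vertices are distinct. Reverse the stretch from $b$ to $c$. This replaces $ab,cd$ by $ac,bd$, which are edges because cells are cliques. The result is a path (cycle) on the same vertices, and
$$|a-c|+|b-d|<(i-a)+(i-c)+(b-i)+(d-i)=|a-b|+|c-d|.$$
This contradicts the choice of $F$.

So each of the 25 possible cells $Q'$ accounts for at most two vertices of $Q\cap\partial_iF$. ∎

**Lemma 3.** *If $G$ has $k$ disjoint cycles, then it has $k$ disjoint cycles with union $F$ such that every $\partial_iF$ has $O(1)$ vertices in each cell.*

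*Proof.* Call a cycle *small* if it is a triangle inside one cell, and *large* otherwise. The vertex set of any cycle contains an induced cycle. We may therefore choose $k$ disjoint induced cycles, and we do so with as many small ones as possible. A large induced cycle has at most two vertices in each cell.

Fix a cell $Q$. On each chosen large cycle that meets $Q$, pick consecutive vertices $a,b,c$ with $b\in Q$. Label the cycle by the ordered pair of cells containing $a$ and $c$. If three cycles had the same label, we could replace them by the three small cycles $a_1a_2a_3$, $b_1b_2b_3$ and $c_1c_2c_3$, contrary to our choice. There are at most $25^2$ labels, so at most $4\cdot25^2$ vertices of $Q$ lie on chosen large cycles.

In each cell, now list the vertices of the chosen small cycles in order, and regroup them into consecutive triples. Each $V_i$ splits at most one of these triangles per cell. This adds at most two frontier vertices per cell. ∎

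## 4. Finding paths and cycles

Assume $k\ge3$, since smaller values are trivial.

### Proof of items 1 and 2

If a cell contains at least $k$ vertices, answer yes. Otherwise, for each vertex $z$, treat separately the subgraph induced by the points within distance $k$ of $z$. Any solution lies in one of these subgraphs, and each of them meets $O(k^2)$ cells. So we may assume that $G$ has $O(k^3)$ vertices, and hence width $O(k^3)$ in every ordering.

Let $s=\lceil\sqrt k\,\rceil$. For each $r\in\{0,\dots,s-1\}$, cut the plane into the vertical strips
$$r+js\le x<r+(j+1)s\qquad(j\in\mathbb Z).$$
Order the vertices strip by strip from left to right, and by increasing $y$-coordinate within each strip, breaking ties arbitrarily. Run the sweep for $\mathcal D_{301s}$ on each of these $s$ orderings.

Suppose there is a solution, with vertex set $W$. The *margin* of a strip is its part with $x\ge r+(j+1)s-1$. Each point lies in a margin for exactly one $r$. So for some $r$, at most $k/s\le s$ vertices of $W$ lie in margins. Fix this $r$, and let $F$ be the solution on $W$ that Lemma 2 gives for its ordering.

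Let $u\in\partial_iF$ lie outside the margins, and let $v\notin V_i$ be a neighbour of $u$. Since $v$ comes after $u$ and $x(v)\le x(u)+1$, it lies in the same strip as $u$. Hence so does $v_i$, and
$$y(u)\le y(v_i)\le y(v)\le y(u)+1 .$$
Thus $u$ lies in the strip of $v_i$, at a height between $y(v_i)-1$ and $y(v_i)$. This rectangle meets at most $6s$ cells. Therefore
$$|\partial_iF|\le s+50\cdot 6s=301s$$
for every $i$, and the sweep finds the signature of $F$. ∎

### Proof of item 3

Gabow and Nie [8] used the following dichotomy for depth-first search trees. It holds for every spanning tree. Recall that a *fundamental cycle* of a spanning tree $T$ is a cycle with exactly one edge outside $T$.

**Lemma 4.** *Let $T$ be a spanning tree of a connected graph that has a cycle of length at least $k$. Then some fundamental cycle has length at least $k$, or some cycle has length between $k$ and $2k$.*

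*Proof.* Among the cycles of length at least $k$, choose $C$ with the fewest edges outside $T$. Suppose that $C$ is not fundamental. Deleting its non-tree edges breaks $C$ into at least two paths, some of which may be single vertices. Let $R$ be a shortest path in $T$ that joins two different such pieces. Then $R$ has no interior vertex on $C$ and is not an edge of $C$.

The ends of $R$ split $C$ into two arcs, each containing a non-tree edge. Each arc therefore forms with $R$ a cycle that has fewer non-tree edges than $C$. Both cycles have length less than $k$ by the choice of $C$. So $C$ has length less than $2k$. ∎

To decide item 3, choose a spanning tree in each component of $G$ and inspect its fundamental cycles. Then apply item 2 to $G$ with each of the lengths $k,\dots,2k$. ∎

## 5. Hitting and packing cycles

Draw the edges of a unit graph as straight segments. No general position assumption is needed. The next fact is well known for disks; see Breu [5].

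**Lemma 5.** *If two distinct edges share a point $p$ that is not a common end, then three of their ends form a triangle. These ends lie within distance 1 of $p$.*

*Proof.* If the edges are $ab$ and $ac$, then one segment contains the other, so $abc$ is a triangle. Otherwise call them $ab$ and $cd$. The triangle inequality through $p$ gives
$$\|a-c\|+\|b-d\|\le\|a-b\|+\|c-d\|\le2 .$$
So $ac$ or $bd$ is an edge. Likewise $ad$ or $bc$ is an edge. Each of the four combinations gives a triangle. The last assertion holds because edges have length at most 1. ∎

The first half of the next proof follows the planar argument of Kloks, Lee and Liu [11]. Bounding the number of branch vertices is the approach of An and Oh [1, 2].

**Lemma 6.** *Let $G$ be a unit graph with minimum degree at least 2 and without $k+1$ disjoint cycles. Then some set $X$ of at most $505k$ vertices meets every cycle and contains every branch vertex.*

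*Proof.* We claim that every nonempty unit graph of minimum degree at least 2 has a cycle with at most five branch vertices. This is clear if it has a triangle, or a component that is a cycle. Otherwise its drawing is plane by Lemma 5. Suppress the degree-2 vertices in one component to obtain a connected plane multigraph of minimum degree at least 3. It has a face of length at most 5, since $3v\le2e$ and $6f\le2e$ would contradict $v-e+f=2$. The boundary of this face contains a cycle, which proves the claim.

Now repeat the following on a copy of $G$:

* Delete vertices of degree at most 1 for as long as possible. Stop if the graph is empty.
* Take a cycle $C$ with at most five branch vertices in the current graph. Put these into a set $Z$; if there are none, put one vertex of $C$ into $Z$. Delete $V(C)$.

Every cycle of the current graph that meets $C$ contains one of the vertices just put into $Z$. So $Z$ ends up meeting all cycles of $G$. The chosen cycles are disjoint, so $|Z|\le5k$.

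Each cell has at most two vertices outside $Z$. Hence the set $Y$ of vertices outside $Z$ with a neighbour in $Z$ has size at most $50|Z|$. All leaves of the forest $G-Z$ lie in $Y$, so this forest has at most $|Y|$ branch vertices. Let $X$ consist of these vertices together with $Y$ and $Z$. Then $|X|\le101|Z|\le505k$, and every vertex outside $X$ has degree 2 in $G$. ∎

A *path decomposition* of a graph is a sequence of vertex sets, called *bags*, such that each vertex lies in a nonempty interval of bags and each edge has both ends in some bag. It follows that the bags meeting a connected subgraph form an interval. We need a standard consequence of the separator theorem.

**Lemma 7.** *Given a planar graph $P$ with at most $N$ branch vertices, where $N\ge1$, one can find in polynomial time a path decomposition with bags of size $O(\sqrt N)$.*

*Proof.* Form a planar graph $P'$ on the branch vertices by joining two of them when $P$ has a path between them whose interior vertices all have degree 2. Separate $P'$ into $A,B,S$. Decompose $P'[A]$ and $P'[B]$ recursively, concatenate the results, and add $S$ to every bag. (The empty graph gets one empty bag.) The bags have size at most
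$$\sum_{j\ge0}\sqrt{8N(2/3)^j}=O(\sqrt N).$$

Each component of $P-V(P')$ is a path or a cycle, say with vertices $u_1,\dots,u_m$ in order. It has at most two neighbours in $V(P')$, and these lie in a common bag $D$ of the decomposition of $P'$. Directly after $D$, insert the bags $D\cup\{u_1,u_j,u_{j+1}\}$ for $j=1,\dots,m$, where $u_{m+1}=u_1$. ∎

We apply this to a planarized skeleton of $G$, which is related to the backbone of [6] and the sparsifier of [2].

**Lemma 8.** *Given a unit graph $G$ of minimum degree at least 2, one can in polynomial time either conclude that $G$ has $k+1$ disjoint cycles, or find an ordering in which every $\partial_iG$ meets $O(\sqrt k)$ cells.*

*Proof.* In each nonempty cell choose one vertex as its *leader*. For every two cells joined by an edge, choose a path in $G$ of at most three edges between their leaders, and call it a *link*.

Let $P$ be the plane graph formed by the leaders and the drawn links. Its vertices are the leaders, the ends of link edges, and the isolated intersection points of pairs of link edges. Its edges are the pieces into which these vertices cut the link edges, with coinciding pieces counted once. Each leader is an end of at most 24 links, and each link stays within distance 3 of its ends. So each cell meets $O(1)$ links and contains $O(1)$ vertices of $P$.

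Suppose that $G$ does not have $k+1$ disjoint cycles, and take $X$ from Lemma 6. Let $p$ be a branch vertex of $P$.

* If all link edges containing $p$ end at $p$, then $p$ is a branch vertex of $G$, so $p\in X$.
* Otherwise $p$ is interior to one link edge and lies on another. Lemma 5 gives a triangle within distance 1 of $p$, and $X$ meets this triangle.

Thus every branch vertex of $P$ is within distance 1 of $X$. So $P$ has at most $c_0k$ branch vertices, for an absolute constant $c_0$. The algorithm constructs $P$ and counts its branch vertices. If there are more than $c_0k$, it concludes that $G$ has $k+1$ disjoint cycles.

Otherwise Lemma 7 gives a path decomposition $B_1,B_2,\dots$ of $P$ with bags of size $O(\sqrt k)$. For a vertex $v$ of $G$, let $t(v)$ be the index of the first bag containing the leader of its cell. Order the vertices of $G$ by increasing $t(v)$, breaking ties arbitrarily.

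Let $u\in\partial_iG$, and let $v\notin V_i$ be a neighbour of $u$. Then $t(u)\le t(v_i)\le t(v)$. The leaders of the cells of $u$ and $v$ are equal or joined by a link. In either case, some connected subgraph of $P$ lying within distance 4 of $u$ meets both $B_{t(u)}$ and $B_{t(v)}$. It therefore meets $B_{t(v_i)}$.

So all of $\partial_iG$ lies within distance 4 of the $O(\sqrt k)$ points of $B_{t(v_i)}$. Hence it meets $O(\sqrt k)$ cells. ∎

### Proof of items 4 and 5

Repeatedly delete vertices of degree at most 1, since they lie on no cycle. If a cell has at least $3k+3$ vertices, or if Lemma 8 gives its first outcome, then $G$ has $k+1$ disjoint cycles. In that case answer no for item 4 and yes for item 5.

Otherwise we have an ordering in which every $\partial_iG$ meets $O(\sqrt k)$ cells. In particular, $G$ has width $O(k^{3/2})$.

*Item 4.* An induced forest has at most two vertices in each cell. So every induced forest belongs to $\mathcal I_w$ for a suitable $w=O(\sqrt k)$. The sweep decides whether one of them omits at most $k$ vertices.

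*Item 5.* If $G$ has $k$ disjoint cycles, take $F$ from Lemma 3. Since $\partial_iF\subseteq\partial_iG$, each $\partial_iF$ meets $O(\sqrt k)$ cells and has $O(1)$ vertices in each. So $F\in\mathcal D_w$ for a suitable $w=O(\sqrt k)$, and the sweep finds its signature.

This completes the proof of the theorem. ∎
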